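\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp rates of convergence to equilibrium in slab geometry for reciprocal and partly diffuse walls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the $L^1$ rate of convergence to equilibrium of free transport in a slab with general stochastic boundary operators. For any two identical walls obeying the reciprocity law, and for a large class of different ones, the distance to equilibrium is bounded above and below in terms of the weak Poincar\'e profile of the boundary operator. In particular, the rate $O(t^{-s})$ holds if and only if the boundary operator satisfies a Nash inequality. No kernel, compactness or gain of integrability is assumed, and the walls may be purely singular. For walls which need not be reciprocal but have a diffuse part, we find the exact leading term, the rest of the boundary operator being arbitrary. As a consequence, the rate $O(t^{-k/(2k+3)})$ of Mokhtar-Kharroubi and Seifert becomes $o(t^{-k})$, with the optimal exponent and under weaker assumptions.
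\end{abstract}

\section{Introduction}

This paper is about the speed at which a collisionless gas between two parallel plates approaches equilibrium. All the mixing takes place at the walls, and the problem is to read the rate off the boundary operators. For Maxwell walls, algebraic rates were obtained in symmetric domains in \cite{AG,KLT} and in general domains in \cite{B1,BF}. Cercignani--Lampis walls are treated in \cite{B2}. For abstract boundary operators, the first quantitative result is due to Mokhtar-Kharroubi and Seifert \cite{MKS}, who work in a slab and build on \cite{MKR}. When the walls gain $k+1$ powers of $|v|^{-1}$, their rate is $O(t^{-k/(2k+3)})$. For completely diffuse walls in dimension $d\ge2$, Lods and Mokhtar-Kharroubi obtained $O(t^{-k/2})$ in \cite{LM1} and then $o(t^{-k})$ in \cite{LM2}, assuming weak compactness and a condition at high frequencies.

These works give sufficient conditions. They rely on an integral part of the boundary operator, and the rate they find is governed by the longest free flights. We give here necessary and sufficient conditions, for walls which may be singular or may become specular at grazing incidence. For such walls the rate can be much slower than the free flights suggest.

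Let $V=(-1,1)\setminus\{0\}$ and $\Omega=(-a,a)\times V$. The model is
\begin{equation}\label{model}
\partial_tf+v\,\partial_xf=0\ \text{ in }\Omega,\qquad f(0)=g\in L^1(\Omega),
\end{equation}
with the boundary conditions
\begin{align*}
|v|f(t,-a,v)&=O_1\big(|\cdot|f(t,-a,\cdot)\big)(v)\qquad(v>0),\\
|v|f(t,a,v)&=O_2\big(|\cdot|f(t,a,\cdot)\big)(v)\qquad(v<0).
\end{align*}
Here $O_1:L^1(-1,0)\to L^1(0,1)$ and $O_2:L^1(0,1)\to L^1(-1,0)$ are \emph{arbitrary} stochastic operators, that is, they are positive and preserve the integral. Together they form a stochastic operator $O$ on $L^1(V)$ which reverses the sign of the velocity. We write $Q(v,dw)$ for its transition probability, and $Ru(v)=u(-v)$ for the specular reflection. The solution of (\ref{model}) is $S(t)g$, where $(S(t))_{t\ge0}$ is the stochastic semigroup denoted by $(e^{tT_O})_{t\geq0}$ in \cite{MKS}.

We assume that there is an invariant density $\psi_0>0$ a.e.; in the last assertion of the main theorem its existence is a conclusion. It depends only on $v$, and $h_0=|v|\psi_0$ satisfies $Oh_0=h_0$. Let $\|\cdot\|$ be the $L^1$ norm, let $Pg=(\int_\Omega g)\psi_0$, and let
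\[
\delta(t)=\sup\{\|S(t)g-Pg\|;\ 0\le g\le\psi_0\}.
\]
This function is nonincreasing. By truncation, it controls every real datum:
\[
\|S(t)g-Pg\|\le2M\delta(t)+2\int_\Omega(|g|-M\psi_0)_+\qquad(M>0).
\]
We call a function $r:(0,\infty)\to(0,\infty)$ \emph{doubling} if it is nonincreasing and $r(t)\le Cr(2t)$ for all $t$. This includes all algebraic and logarithmic rates.

Let $\tau(v)=2a/|v|$ be the crossing time, and put
\[
\nu(dv)=h_0(v)\,dv,\qquad\mu=\tau\nu,\qquad\Pi(dv,dw)=\nu(dv)Q(v,dw).
\]
The probability $\mu$ is the law of the velocity at equilibrium, and both marginals of $\Pi$ equal $\nu$. The mass carried by long flights is $E(t)=\mu(\tau>t)$. The \emph{Dirichlet form} of the walls and its \emph{weak Poincar\'e profile} are
\[
\cE(\phi)=\frac12\int|\phi(v)-\phi(w)|^2d\Pi,\qquad
\Lambda(t)=\sup_{0\le\phi\le1}\big\{\Var_\mu\phi-t\,\cE(\phi)\big\}.
\]
They involve functions of the velocity only.

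The walls are \emph{reciprocal} if $\Pi$ is invariant under $(v,w)\mapsto(-w,-v)$. This is the detailed balance law of gas-surface interaction, see \cite{Cer} and, for walls with a microstructure, \cite{CFZ}. It means that $h_0$ is even and that
\[
A_1u=h_0^{-1}O_1R(h_0u),\qquad A_2u=h_0^{-1}RO_2(h_0u)
\]
are self-adjoint contractions of $L^2((0,1),\nu)$. We will assume that
\begin{equation}\label{R}
A_1=A_2\qquad\text{or}\qquad-1\notin\sigma(A_1)\cup\sigma(A_2).
\end{equation}
The first case is that of two identical walls. The second holds, for instance, if each $A_i$ is positive semidefinite or has a positive specular fraction.

The walls, reciprocal or not, \emph{have a diffuse part} if
\begin{equation}\label{split}
O=B+K\beta,\qquad B\ge0,
\end{equation}
where $K$ is stochastic, weakly compact and reverses signs, and $\beta:V\to[0,1]$ is a measurable function which is not zero a.e. Nothing else is asked of $B$ or $\beta$. Such a splitting exists whenever $O$ dominates a nonzero integral operator: truncate the kernel at height one and keep the incident velocities for which its mass is at least some $\eps>0$. Let $S_B(t)\le S(t)$ be the semigroup with boundary operator $B$, and put
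\[
W(t)=\|S_B(t)\psi_0\|.
\]
Recall that $(S(t))_{t\geq0}$ is \emph{partially integral} if some $S(t_0)$ dominates a nonzero integral operator. Finally, let $L^1_s=L^1(V,|v|^{-s}dv)$. Our result is the following.

\medskip
\noindent\textbf{MAIN THEOREM} \emph{Let $r$ be any doubling function.}

\emph{\textup{(I)} Let the walls be reciprocal and satisfy \textup{(\ref{R})}. There are $c,C>0$ such that}
\begin{equation}\label{two}
c\,\Lambda(Ct)\le\delta(t)\le C\inf_{n\ge1}\big\{\Lambda(ct/n)+e^{-cn}\big\}\qquad(t>0).
\end{equation}
\emph{Moreover $\delta=O(r)$ if and only if $\Lambda=O(r)$. In particular $\delta\asymp\Lambda$ if $\Lambda$ is doubling, and for $s>0$ we have $\delta(t)=O(t^{-s})$ if and only if}
\begin{equation}\label{nash}
\Var_\mu\phi\le C\,\cE(\phi)^{\frac{s}{1+s}}\,\|\phi\|_\infty^{\frac{2}{1+s}}\qquad\text{\emph{for all bounded real $\phi$.}}
\end{equation}

\emph{\textup{(II)} Let \textup{(\ref{split})} hold and let the semigroup be irreducible and partially integral (the latter is automatic if $B=R(1-\beta)$). Then $\delta=O(r)$ if and only if $W=O(r)$. In this case $\delta=2W+o(r)$ and, uniformly in $|g|\le\psi_0$,}
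\begin{equation}\label{expansion}
S(t)g-Pg=(1-P)S_B(t)(1-P)g+o(r(t)).
\end{equation}
\emph{In particular $\delta\sim2W$ as soon as $\delta$ or $W$ is doubling.}

\emph{\textup{(III)} Let $O_i=(1-\beta_i)R+\beta_iK_i$ $(i=1,2)$, with $K_i$ stochastic and weakly compact and with constants $\beta_i\in[0,1]$, $\beta_1+\beta_2>0$. Let the semigroup be irreducible. If it has an invariant density, then $\delta=O(r)$ if and only if $E=O(r)$. If $O$ is power bounded on $L^1_{s+1}$ for some real $s>0$, then it has an invariant density and}
\begin{equation}\label{weighted}
\|S(t)g-Pg\|=o(t^{-s})\qquad\text{\emph{whenever }}\int_\Omega|g|\,|v|^{-s}\,dx\,dv<\infty.
\end{equation}

Part (III) concerns the model of \cite{MKS}. The hypotheses made there include the boundedness of
\[
|v|^{-(k+1)}O_1O_2,\qquad|v|^{-(k+1)}O_1|v|^{k+1},\qquad|v|^{-(k+1)}O_2|v|^{k+1}.
\]
These three conditions make $O$ power bounded on $L^1_{k+1}$. Indeed, $O$ is bounded on that space, and for $n\ge3$ the product $O^n$ contains $O_1O_2$ among its last three factors. Thus $O(t^{-k/(2k+3)})$ is replaced by $o(t^{-k})$. We need neither continuous kernels, nor a completely diffuse wall, nor $g\in D(T_O)$, and we ask one moment less of $g$. This settles the questions raised in \cite{MKS} about general $\beta_1+\beta_2>0$ and about rates beyond $t^{-1/2}$. The remaining hypotheses of \cite{MKS} are not used. In the arXiv version they include the boundedness of $O_1O_2|v|^{-1}$, which cannot hold since $O_1O_2$ is stochastic, so our comparison refers to the three conditions above.

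The exponent in (III) is the slab counterpart of the one in \cite{LM2}. The main novelty lies in (I) and (II), which reach walls outside the scope of the works quoted above. For instance, with the isotropic equilibrium, where $E(t)=2a/t$ for large $t$, every exponent in $(0,1]$ occurs, and there are purely singular walls with rate exactly $1/t$ (Remarks \ref{rem:singular} and \ref{rem:grazing}). In (I), neither the doubling condition nor (\ref{R}) can be dropped (Remarks \ref{rem:stretched} and \ref{rem:resonant}).

Let us indicate the construction and its sources. For self-adjoint Markov semigroups, the link between decay and Nash or weak Poincar\'e inequalities is due to Liggett \cite{Lig} and to R\"ockner and Wang \cite{RW}; see \cite{GW} for degenerate diffusions. Our semigroup is not self-adjoint, and it dissipates only at the walls, through the quadratic case of the Darroz\`es--Guiraud inequality \cite{Cer}. As in the space-time approach to hypocoercivity \cite{AAMN}, we bound the energy by the dissipation over a time window. After a Fourier transform in time, this dissipation is the Dirichlet form of the walls twisted by the phase $e^{-i\xi\tau}$. The key point is that reciprocity excludes resonances uniformly in $\xi$, without any regularity of the walls. Part (II) rests on an iteration of good-$\lambda$ type \cite{Bur}. Its leading term is analogous to those of Sarig and Gou\"ezel in operator renewal theory \cite{Gou,Sar}.

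The paper is organized as follows. Section \ref{s:semigroup} describes the semigroup. Sections \ref{s:reciprocal} to \ref{s:window} lead to the energy estimate for reciprocal walls. Section \ref{s:diffuse} deals with walls having a diffuse part. The main theorem is proved in Section \ref{s:rates}, which ends with examples and open problems. The letters $c,C$ denote positive constants which may depend on the walls and may change from line to line.

\section{The semigroup and the grazing particles}\label{s:semigroup}

We replace $x$ by the time $y$ needed to travel from the emitting wall to $x$. Then $0<y<\tau(v)$ and $dx=|v|\,dy$. The equilibrium measure $m=\psi_0\,dx\,dv$ becomes $dy\,\nu(dv)$. The solution of (\ref{model}) is given by $|v|f(t,y,v)=j(t-y,v)$, where
\begin{equation}\label{flux}
\begin{gathered}
j(-y,v)=|v|g(y,v)\quad(0<y<\tau(v)),\\
j(t,\cdot)=O\,i(t,\cdot),\qquad i(t,v)=j(t-\tau(v),v)\quad(t>0).
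\end{gathered}
\end{equation}
Since $\tau\ge2a$, these equations determine the emitted flux $j$ and the incident flux $i$ step by step. Their Laplace transform is the resolvent formula of \cite{MKS}. The same equations with $B$ in place of $O$ define $S_B(t)$.

Equivalently, $S(t)$ transports the law of a particle which moves freely and draws its new velocity from $Q(v,\cdot)$ at each wall. We write $p_t(z,\cdot)$ for the law at time $t$ of the particle starting at $z=(y,v)$, $0\le y<\tau(v)$.

\begin{lemma}\label{l:grazing}
For large $t$ we have $0<E(t)\le4\Lambda(t/4)$ and $E(4t)\le4\delta(t)$. In particular $\Lambda$ and $\delta$ never vanish.
\end{lemma}

\begin{proof}
We have $E>0$ because $\psi_0>0$. Let $t$ be so large that $E(t)\le1/2$. For $\phi=1_{\{\tau>t\}}$ we have $\cE(\phi)\le\nu(\tau>t)\le E(t)/t$. Hence $\Lambda(t/4)\ge E(t)(1-E(t))-E(t)/4\ge E(t)/4$.

Now let $g=\psi_01_{\{\tau>4t\}}$. At least three quarters of its mass meets no wall before time $t$, while $Pg$ gives mass $E(4t)^2$ to $\{\tau>4t\}$. Hence $\delta(t)\ge\frac34E(4t)-E(4t)^2\ge E(4t)/4$.
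\end{proof}

\begin{lemma}\label{l:iterate}
Let $u\ge0$ be bounded, let $r$ be doubling and let $\eta(t)\to0$. If $u(3t)\le Cr(t)+\eta(t)u(t)$ for large $t$, then $u=O(r)$.
\end{lemma}

\begin{proof}
The quotient $q=u/r$ satisfies $q(3t)\le C'+q(t)/2$ for $t\ge t_0$, and it is bounded on $[t_0,3t_0]$. By induction it is bounded on $[t_0,\infty)$.
\end{proof}

\section{On reciprocal walls}\label{s:reciprocal}

In Sections \ref{s:reciprocal} to \ref{s:window} the walls are reciprocal and satisfy (\ref{R}). We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_\nu$ for the inner product and norm of $L^2(\nu)$. We write $\|\cdot\|_p$ for the norm of $L^p(\mu)$, and $\bar u=\int u\,d\mu$. The operator $Au=h_0^{-1}O(h_0u)$ is a contraction of every $L^p(\nu)$, and
\[
\langle Ap,q\rangle=\int p(v)q(w)\,d\Pi,\qquad\cE(p)=\langle(1-A)p,p\rangle
\]
for real $p,q$. With $u_\pm(v)=u(\pm v)$ for $v>0$, we have $(Au)_+=A_1u_-$ and $(Au)_-=A_2u_+$.

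For a bounded real $F_0$, we call $F(t)=\psi_0^{-1}S(t)(\psi_0F_0)$ the \emph{solution with datum $F_0$}. Put $J=j/h_0$ and $I=i/h_0$, and extend $J$ by zero for $t<-\tau(v)$. Then $F(t,y,v)=J(t-y,v)$, $J(t)=AI(t)$ for $t>0$, and $|J|\le\|F_0\|_\infty$. The energy
\[
Y(t)=\int F(t)^2dm=\int_V\int_{t-\tau(v)}^tJ(t',v)^2\,dt'\,d\nu
\]
is Lipschitz continuous. Since $\langle AI,J\rangle=\|J\|_\nu^2$, it satisfies
\begin{equation}\label{energy}
-Y'(t)=\|I(t)\|_\nu^2-\|AI(t)\|_\nu^2=\int|I(t,v)-J(t,w)|^2d\Pi.
\end{equation}
Let $Y^*(t)$ be the supremum of $Y(t)$ over the data with $|F_0|\le1$ and $\int F_0\,dm=0$.

\begin{lemma}\label{l:reversal}
We have $\delta(2t)\le2Y^*(t)$.
\end{lemma}

\begin{proof}
Let $F,G$ be two solutions. In our coordinates, $(x,v)\mapsto(x,-v)$ reads $(y,v)\mapsto(\tau-y,-v)$. Hence
\[
\int F(t')\,RG(2t-t')\,dm=\int_V\int_{t'-\tau}^{t'}J_F(\sigma,v)J_G(2t-\tau-\sigma,-v)\,d\sigma\,d\nu.
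\]
The derivative in $t'$ is $\langle AI_F(t'),RI_G(2t-t')\rangle-\langle I_F(t'),RAI_G(2t-t')\rangle$, which vanishes by reciprocity. Therefore $\int F(2t)\,RG_0\,dm=\int F(t)\,RG(t)\,dm$.

Take $F_0=(g-Pg)/\psi_0$ with $0\le g\le\psi_0$, so that $|F_0|\le1$, and take $|G_0|\le1$. Subtracting the mean of $G_0$ does not change the integrals and gives a datum bounded by $2$. The Cauchy--Schwarz inequality ends the proof.
\end{proof}

For $\xi\in\mathbb R$ and complex $u$, we define the twisted form
\[
\cE_\xi(u)=\int|e^{-i\xi\tau(v)}u(v)-u(w)|^2d\Pi.
\]
The triangle inequality gives the diamagnetic inequality
\begin{equation}\label{dia}
\cE(|u|)\le\tfrac12\cE_\xi(u).
\end{equation}
Assumption (\ref{R}) enters only through the next lemma.

\begin{lemma}\label{l:R}
\textup{(a)} For all $\xi\in\mathbb R$ and $u\in L^2(\nu)$,
\[
\cE(|u\sin(\xi\tau)|)\le C\,\cE_\xi(u).
\]
\textup{(b)} For every $0\le\phi\le1$ there is $0\le\tilde\phi\le1$ such that $\|\phi-\tilde\phi\|_\nu^2\le C\cE(\phi)$ and, for all real $p\in L^2(\nu)$,
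\[
\langle(1-A)p,\tilde\phi\rangle^2\le C\,\cE(\phi)\big(\|p\|_\nu^2-\|Ap\|_\nu^2\big).
\]
\end{lemma}

\begin{proof}
\emph{First case: $A_1=A_2$.} Then $A$ is self-adjoint and $\Pi$ is symmetric. Put $b=|\sin(\xi\tau)|$. From $\big||\sin z|-|\sin z'|\big|\le|\sin z+\sin z'|\le|1-e^{-i(z+z')}|$ we get
\begin{align*}
|u(v)|\,|b(v)-b(w)|&\le\big|\big(1-e^{-i\xi(\tau(v)+\tau(w))}\big)u(v)\big|\\
&\le|u(v)-e^{-i\xi\tau(w)}u(w)|+|u(w)-e^{-i\xi\tau(v)}u(v)|.
\end{align*}
By symmetry, both terms on the right have norm $\cE_\xi(u)^{1/2}$ in $L^2(\Pi)$. With (\ref{dia}) and $b\le1$, this gives $\cE(b|u|)\le\frac92\cE_\xi(u)$.

For (b), take $\tilde\phi=(1+A)\phi/2$. Then $\|\phi-\tilde\phi\|_\nu^2\le\cE(\phi)/2$ and $\langle(1-A)p,\tilde\phi\rangle=\frac12\langle(1-A^2)p,\phi\rangle$. We conclude by the Cauchy--Schwarz inequality for $1-A^2\ge0$ and the bound $1-A^2\le2(1-A)$.

\emph{Second case: $1+A_i\ge\kappa>0$ for $i=1,2$.} For $p,q\in L^2((0,1),\nu)$,
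\begin{multline*}
\|p\|_\nu^2+\|q\|_\nu^2-2\operatorname{Re}\langle A_ip,q\rangle\\
=\tfrac12\langle(1-A_i)(p+q),p+q\rangle+\tfrac12\langle(1+A_i)(p-q),p-q\rangle\ge\tfrac\kappa2\|p-q\|_\nu^2.
\end{multline*}
Adding the contributions of the two walls, we find for $p,q\in L^2(V,\nu)$
\begin{equation}\label{lazy}
\int|p(v)-q(w)|^2d\Pi\ge\tfrac\kappa2\|p-Rq\|_\nu^2.
\end{equation}
Hence $\|e^{-i\xi\tau}u-Ru\|_\nu^2\le\frac2\kappa\cE_\xi(u)$. Applying $R$, we get the same bound for $e^{-i\xi\tau}Ru-u$. Thus $\|(e^{-2i\xi\tau}-1)u\|_\nu^2\le\frac8\kappa\cE_\xi(u)$. This proves (a), because $\cE\le2\|\cdot\|_\nu^2$.

For (b), take $\tilde\phi=(\phi+R\phi)/2$. By (\ref{lazy}), $\|\phi-\tilde\phi\|_\nu^2\le\cE(\phi)/\kappa$, and therefore $\cE(\tilde\phi)\le C\cE(\phi)$. Since $\tilde\phi$ is even,
\[
\langle(1-A)p,\tilde\phi\rangle=\langle(1-A_1)p_-,\tilde\phi_+\rangle+\langle(1-A_2)p_+,\tilde\phi_+\rangle,
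\]
and $\cE(\tilde\phi)=\sum_i\langle(1-A_i)\tilde\phi_+,\tilde\phi_+\rangle$. We conclude by the Cauchy--Schwarz inequality for $1-A_i\ge0$ and the bound $1-A_i\le(1-A_i^2)/\kappa$.
\end{proof}

\section{Poincar\'e inequalities uniform in the frequency}\label{s:poincare}

In this section and the next we assume that $\Lambda(t)\to0$ as $t\to\infty$. The form $\cE$ extends in the obvious way to functions with values in a Hilbert space.

\begin{lemma}\label{l:hilbert}
For every $\eps>0$ there is $C_\eps$ such that, for every separable Hilbert space $\mathcal H$ and every $u\in L^2(\mu;\mathcal H)$,
\[
\|u-\bar u\|_1^2\le C_\eps\cE(u)+\eps\|u\|_2^2.
\]
\end{lemma}

\begin{proof}
Let first $u$ be real with $\|u\|_2=1$, and let $u_M$ be its truncation at the levels $\pm M$. Then $\|u-u_M\|_1\le1/M$ and $\cE(u_M)\le\cE(u)$. By the definition of $\Lambda$, we have $\Var_\mu u_M\le t\cE(u)+4M^2\Lambda(t)$. Hence
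\[
\|u-\bar u\|_1^2\le2t\cE(u)+8M^2\Lambda(t)+8M^{-2}.
\]
Choose $M$ large, and then $t$ large.

The general case follows by the randomization of Marcinkiewicz and Zygmund. We may regard $\mathcal H$ as real and, by approximation, finite dimensional. Apply the scalar inequality to $u_\gamma=(u,\gamma)_{\mathcal H}$, where $\gamma$ is a standard Gaussian vector, and take expectations. The right-hand side becomes $C_\eps\cE(u)+\eps\|u\|_2^2$. The left-hand side is at least $(\mathbb E\|u_\gamma-\bar u_\gamma\|_1)^2=\frac2\pi\|u-\bar u\|_1^2$.
\end{proof}

Put $\omega(z)=\int_0^1e^{-izy}dy$, so that $|\omega|\le1$ on $\mathbb R$ and $\omega(0)=1$.

\begin{proposition}\label{p:twisted}
For every $\eps>0$ there is $C_\eps$ such that, for all $\xi\in\mathbb R$ and all complex $u\in L^2(\mu)$,
\[
\|u\|_1^2\le C_\eps\cE_\xi(u)+\eps\|u\|_2^2+8\Big|\int u\,\omega(\xi\tau)\,d\mu\Big|^2.
\]
\end{proposition}

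\begin{proof}
\emph{Low frequencies.} Since $|1-e^{iz}|^2\le2|z|$ and $\tau\nu=\mu$,
\[
\cE(u)\le\cE_\xi(u)+\int|1-e^{-i\xi\tau}|^2|u|^2d\nu\le\cE_\xi(u)+2|\xi|\,\|u\|_2^2.
\]
For small $|\xi|$ we have $|\int\omega(\xi\tau)d\mu|\ge1/2$, whence $|\bar u|/2\le\|u-\bar u\|_1+|\int u\,\omega(\xi\tau)d\mu|$. Therefore
\[
\|u\|_1^2\le18\|u-\bar u\|_1^2+8\Big|\int u\,\omega(\xi\tau)\,d\mu\Big|^2.
\]
Lemma \ref{l:hilbert}, applied with $\eps/36$, now gives the result for $|\xi|\le\xi_0$, provided that $\xi_0=\xi_0(\eps)>0$ is small enough.

\emph{High frequencies.} Let $b_\xi=|\sin(\xi\tau)|$. The law of $\tau$ under $\mu$ has a density. Hence $\Var_\mu b_\xi$, which is continuous in $\xi$, is positive for $\xi\ne0$. By the Riemann--Lebesgue lemma it tends to $\frac12-\frac4{\pi^2}>0$ as $|\xi|\to\infty$. So there is $\kappa_0>0$ such that, for all $|\xi|\ge\xi_0$ and all $\lambda\in\mathbb R$,
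\[
\|b_\xi-\lambda\|_1\ge\tfrac12\|b_\xi-\bar b_\xi\|_1\ge\tfrac12\Var_\mu b_\xi\ge\kappa_0.
\]
Let $p=\|u\|_1$ and $q=\|b_\xi u\|_1$ be the means of $|u|$ and $b_\xi|u|$. Then
\[
\kappa_0p\le\|pb_\xi-q\|_1\le\big\||u|-p\big\|_1+\big\|b_\xi|u|-q\big\|_1.
\]
We bound both terms by Lemma \ref{l:hilbert}, applied with $\kappa_0^2\eps/4$. By (\ref{dia}) and Lemma \ref{l:R}(a), the two Dirichlet forms which appear are at most $C\cE_\xi(u)$. This gives $p^2\le C_\eps\cE_\xi(u)+\eps\|u\|_2^2$.
\end{proof}

\section{Energy estimate on a time window}\label{s:window}

The next statement is the central estimate of the paper.

\begin{theorem}\label{t:window}
There are $\theta\in(0,1)$ and $c,C>0$ such that every solution with $|F_0|\le1$ and $\int F_0\,dm=0$ satisfies
\[
Y(T)\le\theta Y(0)+C\Lambda(cT)\qquad(T>0).
\]
\end{theorem}

\begin{proof}
Since $Y\le1$ and $\Lambda$ is positive and nonincreasing, it suffices to consider large $T\ge1$. Fix a Lipschitz function $\chi_0$ supported in $[0,1]$ with $\int\chi_0^2=1$, and let $\ell$ be its Lipschitz constant. Put $\chi(t)=T^{-1/2}\chi_0(t/T)$ and
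\[
U(t,v)=\chi(t)J(t,v),\qquad\phi(v)=\|U(\cdot,v)\|_{L^2(\mathbb R)}\le1,\qquad N=\|\phi\|_2^2.
\]
Put also $\Delta=Y(0)-Y(T)$.

\emph{Step 1: the error due to the cutoff.} Let
\[
\rho(v)=\sup_{0\le y\le\tau(v)}\|\chi(\cdot)J(\cdot-y,v)-U(\cdot-y,v)\|_{L^2(\mathbb R)},\qquad Z=\int\rho^2(\tau+T)\,d\nu.
\]
We have the two bounds $\rho^2\le4$ and $\rho^2\le\ell^2\tau^2T^{-3}\int_{-\tau}^TJ^2dt$. Splitting the time integral at $0$ and using that $Y$ is nonincreasing, we get
\[
\int_{\{\tau\le T\}}\tau\int_{-\tau}^TJ^2dt\,d\nu\le TY(0)+\int_0^{2T}Y(t)\,dt\le3TY(0).
\]
Let $0<\lambda\le1$. We use the second bound on $\rho$ where $\tau\le\lambda T$ and the first one elsewhere. This yields
\begin{equation}\label{Z}
Z\le6\ell^2\lambda Y(0)+8\lambda^{-1}E(\lambda T).
\end{equation}

\emph{Step 2: energy, dissipation and mass in terms of $U$.} By the monotonicity of $Y$,
\begin{equation}\label{YN}
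Y(T)\le\int\chi^2Y\,dt=\int_V\int_0^{\tau}\|\chi(\cdot)J(\cdot-y,v)\|_{L^2(\mathbb R)}^2dy\,d\nu\le2N+2Z.
\end{equation}
By (\ref{energy}) and $\chi^2\le C/T$,
\begin{equation}\label{D}
D:=\int\|U(\cdot-\tau(v),v)-U(\cdot,w)\|_{L^2(\mathbb R)}^2d\Pi\le\frac CT(\Delta+Z).
\end{equation}
Let $H(t)=\int_V\int_0^\tau U(t-y,v)\,dy\,d\nu$. Since $\chi(t)\int F(t)\,dm=0$ for all $t$, Minkowski's inequality gives
\begin{equation}\label{H}
\|H\|_{L^2(\mathbb R)}^2\le\Big(\int\rho\,d\mu\Big)^2\le Z.
\end{equation}

\emph{Step 3: the mean of $\phi$.} Let $u_\xi(v)$ be the unitary Fourier transform of $U(\cdot,v)$. The transform of $H$ is $\int u_\xi\,\omega(\xi\tau)\,d\mu$. By Plancherel's theorem, $D=\int\cE_\xi(u_\xi)\,d\xi$ and $N=\int\|u_\xi\|_2^2\,d\xi$. Integrating Proposition \ref{p:twisted} in $\xi$ and using (\ref{H}), we find
\[
\int\|u_\xi\|_1^2\,d\xi\le C_\eps D+\eps N+8Z.
\]
Now let $\mathbf u(v)$ be the element $\xi\mapsto|u_\xi(v)|$ of $\mathcal H=L^2(\mathbb R)$. Its norm is $\phi(v)$, and its mean $\bar{\mathbf u}$ is the function $\xi\mapsto\|u_\xi\|_1$. By (\ref{dia}), $\cE(\phi)\le\cE(\mathbf u)\le D/2$. Lemma \ref{l:hilbert} therefore gives
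\[
\bar\phi^{\,2}\le2\|\mathbf u-\bar{\mathbf u}\|_1^2+2\int\|u_\xi\|_1^2\,d\xi\le C'_\eps D+4\eps N+16Z.
\]

\emph{Step 4: conclusion.} Since $0\le\phi\le1$, the definition of $\Lambda$ gives
\[
N\le\bar\phi^{\,2}+T\cE(\phi)+\Lambda(T).
\]
With $\eps=1/8$ we obtain $N\le C(TD+Z+\Lambda(T))$. By (\ref{YN}) and (\ref{D}),
\[
Y(T)\le C_0\big(Y(0)-Y(T)+Z+\Lambda(T)\big),
\]
where $C_0$ does not depend on $T$, $F_0$ or $\lambda$. Fix $\lambda$ in (\ref{Z}) so that $6C_0\ell^2\lambda\le1/2$. Then
\[
(C_0+1)Y(T)\le(C_0+\tfrac12)Y(0)+CE(\lambda T)+C\Lambda(T),
\]
and Lemma \ref{l:grazing} ends the proof.
\end{proof}

\section{On walls with a diffuse part}\label{s:diffuse}

In this section reciprocity is not assumed. We suppose that (\ref{split}) holds and that the semigroup is irreducible, so that $\psi_0$ is its only invariant density. A reflection which uses the term $K\beta$ is called \emph{diffuse}. Thus $S_B(t)$ describes the particles which have had no diffuse reflection up to time $t$.

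\begin{lemma}\label{l:W}
The function $W$ is convex and decreases to $0$. For $|g|\le\psi_0$ and $t,h>0$, both $S_B(t)(S(h)-S_B(h))g$ and $(S(h)-S_B(h))S_B(t)g$ have norm at most
\[
W(t)-W(t+h)\le\frac{2h}{t}\,W(t/2).
\]
\end{lemma}

\begin{proof}
All the operators involved are positive, and for $g=\psi_0$ both norms equal $W(t)-W(t+h)$. The first norm is nonincreasing in $t$, so the continuous function $W$ is convex. The displayed inequality follows by comparing slopes.

As $t\to\infty$, $S_B(t)\psi_0$ decreases to some $\psi_\infty$ fixed by $S_B(t)$. Then $S(t)\psi_\infty\ge\psi_\infty$, with equality by conservation of mass. So $\psi_\infty$ is a multiple of $\psi_0$. If it were nonzero, we would have $W\equiv1$. But $1-W(t)=t\int\beta h_0>0$ for $0<t\le2a$.
\end{proof}

\begin{lemma}\label{l:partial}
If $B=R(1-\beta)$, the semigroup is partially integral.
\end{lemma}

\begin{proof}
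Since $W\to0$, a particle started from $\psi_0$ has almost surely a diffuse reflection after any given time. So there is $t_0$ such that, with positive probability, the last reflection before $t_0$ is the second diffuse one. On this event, fix the initial state and the numbers of specular reflections before and between the two diffuse ones. The time $t_1$ of the first diffuse reflection is then determined. The two emitted velocities $(w,w')$ have a joint density, since a weakly compact operator on $L^1$ has a kernel \cite[VI.8]{DS}. The state at time $t_0$ is $(t_0-t_1-n\tau(w),w')$ with $n\ge1$ fixed. Its law is absolutely continuous, because $\tau$ is a diffeomorphism on each half of $V$. Hence $p_{t_0}(z,\cdot)$ has a nonzero absolutely continuous part for a set of $z$ of positive measure.
\end{proof}

We use a theorem of Pich\'or and Rudnicki \cite{PR}: \emph{if a partially integral stochastic semigroup has exactly one invariant density $\psi_0$, and $\psi_0>0$ a.e., then $\|S(t)g-\psi_0\|\to0$ for every density $g$.} Weak compactness makes this convergence uniform after a diffuse reflection.

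\begin{proposition}\label{p:uniform}
Let the semigroup be partially integral. There is a function $\eta$, tending to $0$ at infinity, such that for all $t,t'\ge0$ and all real $f\in L^1(\Omega)$ with $\int f=0$,
\begin{equation}\label{key}
\|S(t+t')f-(S(t')-P)S_B(t)f\|\le\eta(t')\|f\|.
\end{equation}
\end{proposition}

\begin{proof}
Let $d_t(z)\in[0,2]$ be the total variation norm of $p_t(z,\cdot)-m$. It decreases to a limit $d(z)$. We first show that $d=0$ a.e.

The Markov property gives $d(z)\le\int d(z')p_t(z,dz')$. Hence, for every density $g$, we have $\int gd\le\int(S(t)g)d\to\int d\,dm=:d_*$. So $d\le d_*$ a.e., and then $d=d_*$ a.e. because $\psi_0>0$. Since $S(t_0)$ maps $L^1$ into $L^1$, we also have $p_{t_0}(z,\{d\ne d_*\})=0$ for a.e. $z$. Write $p_{t_0}(z,\cdot)=q_z+q_z'$, where $q_z$ is the absolutely continuous part. Then
\[
d_{t_0+t}(z)\le\|S(t)q_z-Pq_z\|+\int d_t\,dq'_z.
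\]
Letting $t\to\infty$, we get $d_*\le(1-\|q_z\|)d_*$ for a.e. $z$. For a suitable $t_0$ we have $q_z\ne0$ on a set of positive measure. Hence $d_*=0$.

The function $d$ is constant along a free flight, so $d_t(0,w)\downarrow0$ for a.e. $w$. By the Dunford--Pettis theorem, the image under $K$ of the unit ball of $L^1(V)$ is uniformly integrable. Therefore
\[
\eta(t):=\sup\Big\{\int_V(Kh)(w)\,d_t(0,w)\,dw;\ h\ge0,\ \|h\|\le1\Big\}
\]
decreases to $0$.

Let $g\ge0$ and let $i_B$ be the incident flux of $S_B(t)g$. Splitting according to the first diffuse reflection, we have
\[
(S(t)-S_B(t))g=\int_0^t\int_V\big(K\beta i_B(\sigma)\big)(w)\,p_{t-\sigma}((0,w),\cdot)\,dw\,d\sigma.
\]
Moreover $\int_0^t\|\beta i_B(\sigma)\|\,d\sigma=\|g\|-\|S_B(t)g\|\le\|g\|$. Hence
\[
\|(S(t')-P)(S(t)-S_B(t))g\|\le\eta(t')\|g\|.
\]
This extends to signed $g$. It gives (\ref{key}), since $PS(t)f=0$.
\end{proof}

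\section{Rates of convergence to equilibrium}\label{s:rates}

We can now prove the three parts of the main theorem.

\medskip
\begin{proof}[Proof of (I)]
\emph{Lower bound.} Let $0\le\phi\le1$ and take $\tilde\phi$ from Lemma \ref{l:R}(b). Let $F$ be the solution with datum $F_0=\tilde\phi-\int\tilde\phi\,d\mu$. Then $Y(0)=\Var_\mu\tilde\phi$ and $\int|F(t)|\,dm\le\delta(t)$. The derivative of $\int F(t)\tilde\phi\,dm$ is $\langle J-I,\tilde\phi\rangle$. By Lemma \ref{l:R}(b) and (\ref{energy}),
\begin{align*}
\Var_\mu\tilde\phi-\delta(t)&\le\int(F_0-F(t))\tilde\phi\,dm=\int_0^t\langle(1-A)I(t'),\tilde\phi\rangle\,dt'\\
&\le\big(Ct\,\cE(\phi)\Var_\mu\tilde\phi\big)^{1/2}.
\end{align*}
Thus $\Var_\mu\tilde\phi\le2\delta(t)+Ct\cE(\phi)$. On the other hand,
\[
\|\phi-\tilde\phi\|_2^2\le4t\|\phi-\tilde\phi\|_\nu^2+E(4t)\le Ct\cE(\phi)+4\delta(t)
\]
for large $t$, by Lemma \ref{l:grazing}. Hence $\Var_\mu\phi\le12\delta(t)+Ct\cE(\phi)$, that is, $\Lambda(Ct)\le12\delta(t)$ for large $t$. Bounded times are covered by changing the constant, since $\delta$ is positive and nonincreasing.

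\emph{Upper bound.} If $\Lambda$ does not tend to $0$, there is nothing to prove. Otherwise Theorem \ref{t:window}, applied to the datum $F(t)$, gives
\[
Y^*(t+T)\le\theta Y^*(t)+C\Lambda(cT).
\]
With $n$ steps of length $t/n$ we get $Y^*(t)\le\theta^n+C\Lambda(ct/n)$. Lemma \ref{l:reversal} then yields the upper bound in (\ref{two}).

We may also use the steps $t/(2n^2)$ for $n=M,M-1,\dots,1$, whose sum is less than $t$. Letting $M\to\infty$, we find
\[
\delta(2t)\le C\sum_{n\ge1}\theta^{n}\Lambda\big(ct/(2n^2)\big).
\]
A doubling function satisfies $r(t/x)\le Cx^pr(t)$ for $x\ge1$ and some $p$. So $\Lambda=O(r)$ implies $\delta=O(r)$. The converse follows from the lower bound.

Finally, $\Lambda(t)=O(t^{-s})$ means that $\Var_\mu\phi\le t\cE(\phi)+Ct^{-s}$ for all $t>0$ and all $0\le\phi\le1$. Optimizing in $t$ shows that this is equivalent to (\ref{nash}).
\end{proof}

\begin{proof}[Proof of (II)]
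The assertion on partial integrality is Lemma \ref{l:partial}. Let $0\le g\le\psi_0$ and $g_0=g-Pg$, so that $|S(t)g_0|\le\psi_0$. By (\ref{key}) with $f=S(t)g_0$,
\[
\delta(3t)\le2W(t)+\eta(t)\delta(t).
\]
For the converse, let $f=S_B(t)\psi_0$, so that $0\le f\le\psi_0$ and $Pf=W(t)\psi_0$. Then
\[
W(3t)\le\|S_B(t)S(t)f\|\le\|S(t)f-Pf\|+\|S_B(t)Pf\|\le\delta(t)+W(t)^2.
\]
By Lemma \ref{l:iterate}, $\delta=O(r)$ if and only if $W=O(r)$. We assume from now on that both hold.

Fix $0<\eps\le1/4$ and put $h=\eps t$. By (\ref{key}) with $f=S(h)g_0$,
\[
\|S(t)g_0-(1-P)S(h)S_B(t-2h)S(h)g_0\|\le\eta(h)\delta(h)=o(r(t)).
\]
We replace the right factor $S(h)$ by $S_B(h)$, and then the left one. By Lemma \ref{l:W}, the total error is at most
\[
2\big(W(t-2h)-W(t)\big)\le16\eps\,W(t/4)\le C\eps\,r(t),
\]
with $C$ independent of $\eps$. Since $\eps$ is arbitrary, (\ref{expansion}) holds uniformly in $0\le g\le\psi_0$. By linearity it holds uniformly in $|g|\le\psi_0$. It implies $\delta\le2W+o(r)$.

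Next, $\|(1-P)S_B(t)\psi_0\|=2W(t)-2\|f_t\|$, where $f_t=\min\{S_B(t)\psi_0,W(t)\psi_0\}$. Using each of the two bounds on $f_t$ once, we obtain
\[
\|f_t\|=\|S_B(h)f_t\|+\|(S(h)-S_B(h))f_t\|\le W(t)W(h)+W(t)-W(t+h).
\]
The right-hand side is at most $o(r(t))+C\eps\,r(t)$, so $\|f_t\|=o(r(t))$. Together with (\ref{expansion}), this proves that
\begin{equation}\label{individual}
\|S(t)g-Pg\|=2\Big|\int_\Omega g\Big|\,W(t)+o(r(t))
\end{equation}
whenever $|g|\le C\psi_0$ and $\|S_B(t)g\|=o(r(t))$. By Lemma \ref{l:W}, this applies to $g=\psi_0-S_B(t_1)\psi_0$ for any fixed $t_1$. The mass of this datum is $1-W(t_1)$, which is arbitrarily close to $1$. Hence $\delta\ge2W-o(r)$.
\end{proof}

\begin{proof}[Proof of (III)]
Here $B=R(1-\beta)$, with $\beta=\beta_1$ on $(-1,0)$ and $\beta=\beta_2$ on $(0,1)$. Put $\alpha=(1-\beta_1)(1-\beta_2)<1$. In time $t$, a particle with constant speed meets the two walls alternately, at least $t/\tau-1$ times. Hence
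\begin{equation}\label{SB}
\|S_B(t)g\|\le C\int_\Omega e^{-ct|v|}|g|\,dx\,dv.
\end{equation}
If $\psi_0$ exists, counting the particles which meet no wall gives $W(t)\ge E(2t)/2$. By (\ref{SB}) we also have $W(t)\le CE(t)+C\sum_{n\ge0}e^{-c2^n}E(2^{-n-1}t)$. So $W=O(r)$ if and only if $E=O(r)$, and (II) gives the first assertion.

Let now $O$ be power bounded on $L^1_{s+1}$. The operator $O^2-\alpha$ is weakly compact, so its square is compact \cite[VI.8]{DS}. Hence the spectrum of the contraction $O$ on the unit circle consists of finitely many simple poles of finite rank. Let $P_0$ be the associated projection. Then $\|O^n(1-P_0)\|\le C\theta^n$ for some $\theta<1$.

Take a density $h\in L^1_{s+1}$. The Ces\`aro means of $O^nh$ converge in $L^1$ to a density fixed by $O$, which lies in $L^1_{s+1}$ by Fatou's lemma. Dividing it by $|v|$ and normalizing, we obtain an invariant density $\psi_0$, with $h_0\in L^1_{s+1}$. By (\ref{SB}) and dominated convergence, $W(t)=o(t^{-s})$. Part (II) gives $\delta(t)=o(t^{-s})$.

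If $e$ is an eigenfunction of $O$ with a unimodular eigenvalue, then $|e|\le O|e|$, and equality holds by conservation of mass. For every $M$, the function $\min\{|e|,Mh_0\}$ is then fixed by $O$. It is a multiple of $h_0$, by uniqueness of the invariant density. So $|e|$ is a multiple of $h_0$, and therefore
\[
|O^nP_0h|\le C\|h\|\,h_0\qquad(h\in L^1(V),\ n\ge0).
\]
It follows that the operators $O^n(1-P_0)$ are uniformly bounded on $L^1_{s+1}$. By the Stein--Weiss interpolation theorem \cite{SW} between $L^1$ and $L^1_{s+1}$, their norms on $L^1_s$ are at most $C\theta^{n/(s+1)}$.

Let $g\ge0$ with $\int_\Omega g|v|^{-s}\le1$, and put $h=\int_{-a}^ag\,dx$. After $n$ reflections the velocity has density $O^nh$, and at most $1+t/2a$ reflections occur before time $t$. By (\ref{SB}), for $t\ge1$,
\begin{align*}
\|S_B(t)S(t)g\|&\le C\sum_{n\le1+t/2a}\int_Ve^{-ct|v|}O^nh\,dv\\
&\le Ct\int_Ve^{-ct|v|}h_0\,dv+Ct^{-s}\sum_{n\ge0}\theta^{n/(s+1)}\le Ct^{-s}.
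\end{align*}
Let $u(t)$ be the supremum of $\|S(t)g-Pg\|$ over these $g$. By (\ref{key}) with $f=S(t)g-Pg$, we have $u(3t)\le Ct^{-s}+\eta(t)u(t)$. Lemma \ref{l:iterate} gives $u(t)=O(t^{-s})$. Finally, the data dominated by a multiple of $\psi_0$ are dense in $L^1(\Omega,|v|^{-s}dx\,dv)$, and they satisfy (\ref{weighted}) because $\delta(t)=o(t^{-s})$. This proves (\ref{weighted}) in general.
\end{proof}

\begin{remark}
The exponent in (\ref{weighted}) is optimal. Let both walls be completely diffuse and emit with density proportional to $|v|^{s+\eps}$. The hypotheses of (III) hold, and $W(t)\asymp t^{-s-\eps}$. By (\ref{individual}), $\|S(t)g-\psi_0\|\sim2W(t)$ for every bounded density $g$ which vanishes near $v=0$.
\end{remark}

\begin{remark}\label{rem:singular}
Suppose that the walls have a spectral gap, that is,
\[
\inf_{\lambda\in\mathbb R}\|\phi-\lambda\|_\nu^2\le C\cE(\phi).
\]
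Splitting $\|\phi-\lambda\|_2^2$ at $\tau=t$ gives $\Lambda(Ct)\le E(t)$. With the isotropic equilibrium $\psi_0=1/4a$, part (I) and Lemma \ref{l:grazing} then give $\delta(t)\asymp1/t$.

This applies to singular walls. The variable $z=v^2\in\mathbb R/\mathbb Z$ is uniformly distributed under $\nu$. Let $A_1=A_2$ be the convolution in $z$ with the Riesz product $\prod_{n\ge1}(1+\cos(2\pi4^nz))$. Its nontrivial Fourier coefficients lie in $[0,1/2]$, so there is a spectral gap. Its convolution powers are Riesz products with constant coefficients, hence singular \cite[V.7]{Zyg}. The velocity of a particle started at a point thus has a singular law at all times. No Doeblin--Harris condition holds, and yet the rate is exactly $1/t$.
\end{remark}

\begin{remark}\label{rem:grazing}
Rough surfaces tend to become specular at grazing incidence \cite{Sof}. Take $B=R(1-\beta)$ with $\beta(v)=b|v|^\gamma$, $0<b\le1$, $\gamma\ge0$, and let $K$ emit with density $(2+\gamma)|v|^{1+\gamma}$. Then $\psi_0=1/4a$ and
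\[
W(t)=\int_0^1\int_0^1(1-bv^\gamma)^{\lfloor tv/2a+y\rfloor}\,dy\,dv.
\]
Put $s=1/(1+\gamma)$. Rescaling $v$ by $t^{-s}$ and using dominated convergence, we deduce from (II) that
\[
\delta(t)\sim\frac{2a(2-b)}{bt}\quad(\gamma=0),\qquad\delta(t)\sim2\,\Gamma(1+s)\Big(\frac{2a}{bt}\Big)^{s}\quad(\gamma>0).
\]
The equilibrium and the law of a free flight are the same for all $\gamma$, but the rate is not.
\end{remark}

\begin{remark}\label{rem:stretched}
The upper bound in (\ref{two}) cannot be replaced by $C\Lambda(ct)$. Let $A_1=A_2$ be the average of the identity and of the orthogonal projection on the constants. Choose $\nu$ so that $E(t)=e^{-t^\gamma}$ for large $t$, with $\gamma>0$. There is a spectral gap, so $\Lambda(Ct)\le E(t)$. The datum $\psi_01_{\{\tau>T\}}$ and its specularly reflected particles give
\[
\delta(t)\ge E(T)\big(2^{-1-t/T}-E(T)\big).
\]
Take $T=Ct^{1/(1+\gamma)}$ with $C$ large. Together with (\ref{two}), this yields $\log(1/\delta(t))\asymp t^{\gamma/(1+\gamma)}$. So the upper bound is attained on the logarithmic scale, and the equivalence in (I) fails for these non-doubling rates.
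\end{remark}

\begin{remark}\label{rem:resonant}
Part (I) is false for arbitrary pairs of different reciprocal walls. Let $2a=1$, and let the law of $\tau$ under $\nu$ have a density proportional to $2^{-n}$ on each interval $(n,n+1)$, $n\ge1$. Let $A_1$ be the orthogonal projection on the constants, and let $A_2$ replace $\tau\in(n,n+1)$ by $2n+1-\tau$. There is a spectral gap, so $\Lambda(t)\to0$. But every round trip from $x=-a$ takes an integer time. The arrival times of a particle at that wall are thus constant modulo $1$, and $\delta(t)$ does not tend to $0$. The same example shows that partial integrality cannot be omitted in (II).
\end{remark}

\begin{remark}
Some questions are left open. We have no criterion for walls which fall under neither (I) nor (II). For singular reciprocal walls we obtain the order of $\delta$, but not its leading constant. The rate of sweeping in the absence of an invariant density, also asked for in \cite{MKS}, is not treated here.
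\end{remark}

\end{document}
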